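# A short proof of the averaging principle for fast diffusion across semi-permeable membranes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bobrowski, Kazmierczak and Kunze showed that fast diffusion in Lipschitz domains separated by semi-permeable membranes converges to a finite Markov chain. We prove their theorem, for both semigroups and all $1\le p\le\infty$, by inserting three test functions into the equation. The proof uses no convergence theorem for forms, no resolvent analysis, no compactness, no positivity and no interpolation theorem. It also avoids a contractivity claim in the original argument, which we show to be false. A short supplement proves that the heat kernels converge uniformly, at the optimal rate $1/\kappa$.

## 1. The theorem

The setting is that of [BKK]. A bounded Lipschitz domain $\Omega_0\subset\mathbb R^d$ is partitioned, up to a null set, into connected Lipschitz domains $\Omega_1,\dots,\Omega_N$. Put $\Gamma_k=\partial\Omega_k$ and $\Gamma_{k\ell}=\Gamma_k\cap\Gamma_\ell$ for $k\ne\ell$, and let $\sigma$ be $(d-1)$-dimensional Hausdorff measure. The data are:

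- a bounded measurable real symmetric matrix $A(x)$ with $A\xi\cdot\xi\ge\gamma|\xi|^2$, where $\gamma>0$;
- a potential $0\le c\in L^\infty(\Omega_0)$ and permeabilities $0\le\tau_k\in L^\infty(\Gamma_k)$;
- measurable survival probabilities $b_{k\ell}:\Gamma_{k\ell}\to[0,1]$, with $b_{k0}=0$.

The data are real, so we work with real functions. The complex case follows by taking real and imaginary parts. We write $L^p=L^p(\Omega_0)$ and $\langle f,g\rangle=\int fg$, and $\|\cdot\|_{p\to r}$ is the operator norm from $L^p$ to $L^r$.

Let $V=\bigoplus_{k=1}^N H^1(\Omega_k)$, with $\|u\|_V^2=\|u\|_2^2+\|\nabla u\|_2^2$, gradients being taken piecewise. The restriction of $u$ to $\Omega_k$ and its trace on $\Gamma_k$ are both denoted by $u_k$. On $V$ define

$$
a(u,v)=\int_{\Omega_0}A\nabla u\cdot\nabla v,\qquad
q(u,v)=\int_{\Omega_0}cuv+\sum_{k=1}^N\ \sum_{\substack{0\le\ell\le N\\ \ell\ne k}}\int_{\Gamma_{k\ell}}\tau_k\,(u_k-b_{k\ell}u_\ell)\,v_k\,d\sigma .
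$$

For $\kappa\ge1$, let $T_\kappa$ be the semigroup on $L^2$ generated by the form $\kappa a+q$, and let $S_\kappa=T_\kappa^*$. Thus $u(t)=T_\kappa(t)f$ solves

$$
\langle u',v\rangle+\kappa\,a(u,v)+q(u,v)=0\quad(v\in V),\qquad u(0)=f. \tag{1}
$$

Let $H_0\subset V$ be the space of functions that are constant on each of $\Omega_1,\dots,\Omega_N$. Let $P$ be the projection onto $H_0$ that averages over each of these domains. Define $G:H_0\to H_0$ and $E(t)$ by

$$
\langle Gz,v\rangle=-q(z,v)\quad(z,v\in H_0),\qquad E(t)=e^{tG}P. \tag{2}
$$

Taking indicator functions for $z$ and $v$ gives

$$
G_{k\ell}=\frac1{|\Omega_k|}\int_{\Gamma_{k\ell}}b_{k\ell}\tau_k\,d\sigma\quad(k\ne\ell),\qquad
G_{kk}=-\frac1{|\Omega_k|}\Big(\sum_{\substack{0\le\ell\le N\\ \ell\ne k}}\int_{\Gamma_{k\ell}}\tau_k\,d\sigma+\int_{\Omega_k}c\Big).
$$

So $G$ is the matrix called $Q-C$ in [BKK], and its $L^2$-adjoint $G^*$ is their $Q^*-C$.

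**Theorem 1** (the averaging principle, [BKK, Theorems 6.5 and 8.3]). *The semigroups $T_\kappa$ and $S_\kappa$ induce consistent semigroups on $L^p$, $1\le p\le\infty$. These are strongly continuous for $p<\infty$ and weak-star continuous for $p=\infty$. For every $t>0$ and $f\in L^p$,*

$$
T_\kappa(t)f\to e^{tG}Pf,\qquad S_\kappa(t)f\to e^{tG^*}Pf\qquad(\kappa\to\infty).
$$

*The convergence is in the norm of $L^p$ if $p<\infty$, and weak-star if $p=\infty$.*

The two lemmas that prove Theorem 1 also give a stronger result.

**Theorem 2.** *There is $\alpha>0$, and for each $t_0>0$ a constant $C$, such that*

$$
\|T_\kappa(t)-e^{tG}P\|_{1\to\infty}=\|S_\kappa(t)-e^{tG^*}P\|_{1\to\infty}\le C\big(\kappa^{-1}+e^{-\alpha\kappa t}\big)
$$

*whenever $\kappa\ge1$ and $2/\kappa\le t\le t_0$. In general the order $\kappa^{-1}$ cannot be improved.*

## 2. Earlier work and what is new

The principle was proved for intervals by Bobrowski and Morawska [BM] and for graphs by Bobrowski [B]. Gregosiewicz [G] treated graphs in $L^1$ and $L^2$. The only proof I know in the present generality is that of [BKK], to whose arXiv version all my comments refer. It has three stages.

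1. Compactness of the trace and a perturbation theorem show that the forms are closed and sectorial.
2. Ouhabaz's monotone convergence theorem [O1], which rests on Simon's theorem [Si], is extended to forms that are not densely defined. It gives resolvent convergence, and a contour integral then gives semigroup convergence in $L^2$. Related abstract convergence theorems are in [BE, VV].
3. Invariance criteria, Riesz–Thorin interpolation and duality transfer the result to $L^p$.

Stage 3 uses the assertion that both $T_\kappa$ and $S_\kappa$ are $L^\infty$-contractive [BKK, Proposition 8.1]. For $S_\kappa$ this is false, even after multiplication by $e^{-\omega t}$; see Section 5. That argument therefore does not cover $T_\kappa$ for $p<2$ or $S_\kappa$ for $p>2$. Some substitute is needed in any proof: by the uniform boundedness principle, Theorem 1 implies $\limsup_{\kappa}\|S_\kappa(t)\|_{\infty\to\infty}<\infty$.

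**What is new.** Section 3 is a complete proof of Theorem 1 that uses none of this machinery and includes the missing cases. Testing (1) with $u-Pu$ and with elements of $H_0$ gives convergence in $L^2$. Testing with a power of $u$ gives one bound that settles all $p$ at once. Signs play no role, so $T_\kappa$ and $S_\kappa$ need no separate treatment. To my knowledge Theorem 2 is also new. It is not used for Theorem 1.

The individual techniques are classical. Splitting a solution into its mean and its fluctuation is standard for large diffusivity; see Conway, Hoff and Smoller [CHS] and Hale and Rocha [HR]. Lemma 4 is a semigroup form of Moser's iteration [M], in the spirit of Daners's treatment of Robin problems [D]. For non-local Robin conditions on one domain, Glück and Mui [GM] and Schwerdt [Sc] obtain related smoothing bounds by semigroup domination. None of these results is invoked below.

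## 3. Proof of Theorem 1

### 3.1. Textbook facts

Put $\chi=1+1/d$. The Poincaré, Sobolev and trace inequalities on the domains $\Omega_k$ give $\alpha,\delta,C>0$ such that, for $v\in V$,

$$
a(v,v)\ge2\alpha\|v\|_V^2\ \text{ if }Pv=0,\qquad
\gamma\|v\|_V^2\ge\delta\|v\|_{2\chi}^2,\qquad
\int_{\Gamma_k}v_k^2\,d\sigma\le C\|v\|_2\|v\|_V. \tag{3}
$$

The last one is the $W^{1,1}$ trace theorem applied to $v_k^2$. We also use the chain rule: if $\phi$ is Lipschitz and piecewise $C^1$, then $\phi(v)\in V$, its gradient is $\phi'(v)\nabla v$, and its traces are $\phi(v_k)$.

Only one property of $q$ matters:

> **(L)** $q(u,v)$ is a finite sum of terms $\int_{\Omega_k\cap\Omega_\ell}\beta\,u_\ell v_k\,dx$ and $\int_{\Gamma_k\cap\Gamma_\ell}\beta\,u_\ell v_k\,d\sigma$, where $1\le k,\ell\le N$ (possibly equal) and each $\beta$ is a bounded measurable function.

The transposed form $(u,v)\mapsto q(v,u)$ also satisfies (L), and in (2) it produces $G^*$. **Hence everything proved for $T_\kappa$ and $G$ holds for $S_\kappa$ and $G^*$.**

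By (L) and the trace inequality, there is $M$ with

$$
|q(u,v)|\le M\|u\|_V\|v\|_V,\qquad |q(v,v)|\le M\|v\|_2\|v\|_V .
$$

By Young's inequality there is then an $\omega$, independent of $\kappa\ge1$, with

$$
\kappa a(v,v)+q(v,v)+\omega\|v\|_2^2\ge\tfrac\gamma2\|v\|_V^2 .
$$

A bounded form on $V$ satisfying such an inequality generates an analytic $C_0$-semigroup on $L^2$ of norm at most $e^{\omega t}$, and the transposed form generates the adjoint semigroup [O2, Chapter 1]. This is the definition of $T_\kappa$ and $S_\kappa$. In particular, $T_\kappa(\cdot)f$ is the unique solution of (1) in $C([0,\infty);L^2)\cap C^1((0,\infty);V)$.

Constants $C$ may change from line to line. They never depend on $\kappa$ or $f$.

### 3.2. Convergence in $L^2$

**Lemma 3.** *For each $t_0>0$ there is $C$ such that*

$$
\|T_\kappa(t)-E(t)\|_{2\to2}\le e^{-\alpha\kappa t}+C/\kappa\qquad(\kappa\ge1,\ 0\le t\le t_0).
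$$

*Proof.* The left side is uniformly bounded, so we may assume $\kappa\ge2M/\alpha$. Let $\|f\|_2\le1$, and split $u=T_\kappa(\cdot)f$ into $m=Pu$ and $r=u-Pu$. Then $\|m\|_V=\|m\|_2\le C$ on $[0,t_0]$.

*Test (1) with $r$.* Since $\langle m',r\rangle=a(m,r)=0$, the Poincaré and Young inequalities give

$$
\tfrac12\big(\|r\|_2^2\big)'+2\alpha\kappa\|r\|_V^2\le|q(m+r,r)|\le C\|r\|_V+M\|r\|_V^2\le\alpha\kappa\|r\|_V^2+C/\kappa .
$$

Put $\rho=(\|r\|_2^2+\kappa^{-2})^{1/2}$ and $R=(\|r\|_V^2+\kappa^{-2})^{1/2}$. Then $\rho\rho'+\alpha\kappa R^2\le C/\kappa$. Since $R\ge\rho\ge1/\kappa$, division by $\rho$ gives

$$
\rho'+\alpha\kappa R\le C .
$$

Here $\rho(0)\le1+1/\kappa$. Gronwall's inequality (with $R\ge\rho$) and direct integration give, respectively,

$$
\|r(t)\|_2\le e^{-\alpha\kappa t}+C/\kappa,\qquad \int_0^t\|r\|_V\,ds\le C/\kappa. \tag{4}
$$

*Test (1) with $v\in H_0$.* Since $a(u,v)=0$, definition (2) gives

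$$
\langle m'-Gm,v\rangle=-q(r,v). \tag{5}
$$

Thus $\|m'-Gm\|_2\le M\|r\|_V$. By variation of constants in the finite-dimensional space $H_0$,

$$
\|m(t)-e^{tG}Pf\|_2\le C\int_0^t\|r\|_V\,ds\le C/\kappa .
$$

Adding the first estimate in (4) proves the lemma. ∎

This already proves the $L^2$ theorem of [BKK], and in operator norm.

### 3.3. A bound independent of $\kappa$

**Lemma 4.** *There is $C$ such that for all $\kappa\ge1$, $t>0$ and $2\le p<\infty$,*

$$
\|T_\kappa(t)\|_{p\to p}\le e^{Cpt},\qquad \|T_\kappa(t)\|_{p\to\infty}\le(C/t)^{(d+1)/p}\,e^{Cpt}.
$$

*The constant depends only on the domains, on $\gamma$, on the number of terms in (L), and on a bound for their coefficients.*

*Proof.* Let $f\in L^p$ and $u=T_\kappa(\cdot)f$. We test with $|u|^{p-2}u$, truncated so that it belongs to $V$. For $n\ge1$ set

$$
\phi(s)=s\min(|s|,n)^{p-2},\qquad\psi(s)=s\min(|s|,n)^{p/2-1},\qquad\Phi(s)=p\int_0^s\phi .
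$$

Checking $|s|<n$ and $|s|>n$ separately shows that

$$
\psi(s)^2=s\phi(s)\le\Phi(s),\qquad 2\psi'(s)^2\le p\,\phi'(s).
$$

Both $\psi(s)^2$ and $\Phi(s)$ increase to $|s|^p$ as $n\to\infty$.

Put $w=\psi(u)$ and $F=\int\Phi(u)$, so that $\|w\|_2^2\le F$. As $\phi$ is Lipschitz, $F$ is continuous for $t\ge0$, and $F'=p\langle u',\phi(u)\rangle$ for $t>0$. As $\phi$ is odd and increasing, $|s_1\phi(s_2)|\le\psi(s_1)^2+\psi(s_2)^2$. Hence (L) and the trace inequality give

$$
|q(u,\phi(u))|\le C\|w\|_2\|w\|_V .
$$

*Test (1) with $p\,\phi(u)$.* Using $\kappa\ge1$ and Young's inequality, we get

$$
F'\le-2\gamma\|\nabla w\|_2^2+Cp\|w\|_2\|w\|_V\le-\gamma\|w\|_V^2+Kp^2F,
$$

with $K$ independent of $n$, $p$ and $\kappa$. Apply the Sobolev inequality in (3) and Gronwall's inequality, and let $n\to\infty$ by monotone convergence:

$$
\|u(t)\|_p^p+\delta\int_0^t\|u(s)\|_{\chi p}^p\,ds\le e^{Kp^2t}\|f\|_p^p .
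$$

The first term shows that $\|T_\kappa(t)\|_{p\to p}\le e^{Kpt}$. The second shows that $\|u(s)\|_{\chi p}\le(\delta t)^{-1/p}e^{Kpt}\|f\|_p$ for some $s\in(0,t)$. Between times $s$ and $t$ we use the first bound with exponent $\chi p\le2p$. This yields

$$
\|T_\kappa(t)\|_{p\to\chi p}\le(\delta t)^{-1/p}e^{3Kpt}. \tag{6}
$$

Now take $p_j=\chi^jp$ and $s_j=3^{-j-1}t$ for $j\ge0$. Summing geometric series,

$$
\sum s_j<t,\qquad\sum p_js_j\le pt,\qquad\sum\frac1{p_j}=\frac{d+1}p,\qquad\sum\frac{j+1}{p_j}=\frac{(d+1)^2}p .
$$

Run the semigroup in $L^p$ for time $t-\sum_{j<J}s_j$. Then apply (6) with $(p_j,s_j)$ for $j=0,\dots,J-1$:

$$
\|u(t)\|_{p_J}\le e^{4Kpt}\prod_{j<J}\Big(\frac{3^{j+1}}{\delta t}\Big)^{1/p_j}\|f\|_p .
$$

Letting $J\to\infty$ gives $\|u(t)\|_\infty\le e^{4Kpt}\big(3^{d+1}/(\delta t)\big)^{(d+1)/p}\|f\|_p$. ∎

### 3.4. Conclusion

By Hölder's inequality and the density of $L^2$ in $L^1$:

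> **(O)** A family that is bounded in $L^\infty$ and tends to $0$ in $L^2$ tends to $0$ in every $L^p$ with $p<\infty$, and weak-star in $L^\infty$.

By Lemma 4 with $p=2$ and duality,

$$
\|T_\kappa(t)\|_{1\to\infty}\le\|T_\kappa(t/2)\|_{2\to\infty}\,\|S_\kappa(t/2)\|_{2\to\infty}\le Ct^{-d-1}e^{Ct}. \tag{7}
$$

So for $t>0$ the operator $T_\kappa(t)$ extends to a map from $L^1$ to $L^\infty$, and hence acts consistently on every $L^p$. The semigroup law and the duality with $S_\kappa$ extend by density.

*Convergence.* Fix $t>0$ and put $D_\kappa=T_\kappa(t)-E(t)$. By (7), these operators are uniformly bounded from $L^1$ to $L^\infty$. By Lemma 3, $\|D_\kappa f\|_2\to0$ for $f\in L^2$, and therefore, by density, for all $f\in L^1$. Applying (O) to $D_\kappa f$ gives the asserted convergence for every $p\in[1,\infty]$.

*Continuity in time.* We claim that $\|T_\kappa(t)\|_{p\to p}$ is bounded for $0<t\le1$. For $2\le p<\infty$ this is the first bound of Lemma 4. For $p=\infty$, the second bound with exponent $2/t$ gives

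$$
\|T_\kappa(t)\|_{\infty\to\infty}\le|\Omega_0|^{t/2}(C/t)^{(d+1)t/2}e^{2C},
$$

which is bounded on $(0,1]$. For $p<2$ the claim follows by duality with $S_\kappa$.

If $f\in L^\infty$, then (O) applies to $T_\kappa(t)f-f$ as $t\downarrow0$. This gives weak-star continuity on $L^\infty$ and, by density, strong continuity on $L^p$ for $p<\infty$.

The same arguments apply to $S_\kappa$. Theorem 1 is proved. ∎

## 4. Proof of Theorem 2

The two norms in the theorem are equal by duality. Put $\varepsilon=1/\kappa$ and $U=T_\kappa(\varepsilon)$. The semigroup $s\mapsto T_\kappa(\varepsilon s)$ is generated by $a+\varepsilon q$, and $\varepsilon q$ satisfies (L) uniformly for $\varepsilon\le1$. Lemma 4 at time $s=1$, for this form and for its transpose, gives

$$
\|U\|_{2\to\infty}+\|U\|_{1\to2}\le C. \tag{8}
$$

Next we show that $U$ almost fixes $H_0$. For $z\in H_0$ put $u(s)=T_\kappa(\varepsilon s)z$ and $y=(u-z)/\varepsilon$. Since $a(z,\cdot)=0$, the pair $(u,y)$ starts at $(z,0)$ and satisfies

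$$
\langle u',v\rangle+a(u,v)+\varepsilon q(u,v)=0,\qquad\langle y',\tilde v\rangle+a(y,\tilde v)+q(u,\tilde v)=0\qquad(v,\tilde v\in V).
$$

This is equation (1), with $\kappa=1$, for the list of $2N$ domains in which each $\Omega_k$ occurs twice. Its coupling form $\varepsilon q(u,v)+q(u,\tilde v)$ satisfies (L) uniformly in $\varepsilon$. Section 3.1 and the proof of Lemma 4 apply word for word to such a list, with $L^p$ taken on the abstract disjoint union of the domains. Hence $\|y(1)\|_\infty\le C\|z\|_2$. Together with the same estimate for the adjoint, this gives

$$
\|UP-P\|_{2\to\infty}+\|PU-P\|_{1\to2}\le C\varepsilon. \tag{9}
$$

Let $s=t-2\varepsilon\ge0$. Since $E(s)=PE(s)=E(s)P$,

$$
T_\kappa(t)-E(s)=U\big(T_\kappa(s)-E(s)\big)U+(UP-P)E(s)U+E(s)(PU-P).
$$

By Lemma 3, (8) and (9), the right side has norm at most $C(e^{-\alpha\kappa s}+\varepsilon)$ from $L^1$ to $L^\infty$. Here $e^{-\alpha\kappa s}=e^{2\alpha}e^{-\alpha\kappa t}$. Finally, $\|E(t)-E(s)\|_{1\to\infty}\le C\varepsilon$ because $H_0$ is finite-dimensional. This proves the estimate.

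*Optimality.* Take $N=1$, $\Omega_0=(-1,1)$, $A=1$, $c=0$ and $\tau_1=1$. Then $G=-1$. Let $\theta\in(0,\pi/2)$ solve $\kappa\theta\tan\theta=1$. The function $\cos\theta x$ is an eigenfunction of $T_\kappa(t)$ with eigenvalue $e^{-\lambda t}$, where

$$
\lambda=\kappa\theta^2=\theta\cot\theta=1-\frac1{3\kappa}+O(\kappa^{-2}).
$$

So for fixed $t>0$,

$$
2\,\|T_\kappa(t)-E(t)\|_{1\to\infty}\ge\|T_\kappa(t)-E(t)\|_{2\to2}\ge e^{-\lambda t}-e^{-t}\sim\frac{te^{-t}}{3\kappa}.\qquad∎
$$

## 5. Two remarks

**Contractivity cannot replace Lemma 4.** Take $\Omega_1=(-1,0)$, $\Omega_2=(0,1)$, $A=1$, $c=0$ and $b_{12}=b_{21}=1$. Let $\tau_1(0)=1$, and let all other values of the permeabilities be zero. Then

$$
q(u,v)=\big(u_1(0)-u_2(0)\big)v_1(0).
$$

For $z=(1,2)\in H_0$ we have $\kappa a(z,z)+q(z,z)=-1$. So the form is not accretive, contrary to [BKK, Proposition 5.1]. A shift of the generator repairs this.

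No shift repairs the $L^\infty$-contractivity of $S_\kappa$. Fix $\kappa$ and choose smooth $f_1,f_2\ge0$, vanishing near $\pm1$, with

$$
f_1(0)=\tfrac12,\qquad\kappa f_1'(0)=\tfrac12,\qquad f_2(0)=1,\qquad f_2'(0)=0 .
$$

This can be done with $\|f\|_1$ arbitrarily small. Integration by parts shows that $f$ lies in the domain of the generator, so

$$
\frac d{dt}\Big|_{t=0}\int T_\kappa(t)f=-q(f,\mathbf 1)=\tfrac12 .
$$

If $\|S_\kappa(t)\|_{\infty\to\infty}=\|T_\kappa(t)\|_{1\to1}\le e^{\omega t}$ held for all $t>0$, we would get $\frac12\le\omega\|f\|_1$ for all such $f$. This is impossible.

**Non-uniform speeding up.** The method also covers the variant in [BKK, Remark 6.2], without monotonicity. Replace $\kappa A$ by bounded symmetric matrices $A_\kappa$ whose least eigenvalue $\mu_\kappa(x)$ is at least $\gamma$ and tends to $\infty$ almost everywhere. Then Theorem 1 still holds. Lemma 4 and Section 3.4 are unchanged, so only convergence in $L^2$ needs proof.

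Write $u=m+r$ as in Lemma 3 and fix $t>0$. Testing with $u$ gives $\int_0^t\!\int\mu_\kappa|\nabla u|^2\le C$. Thus $u$ and $r$ are bounded in $L^2(0,t;V)$. The $W^{1,1}$ Poincaré inequality and Cauchy–Schwarz give

$$
\int_0^t\|r\|_1^2\,ds\le C\int_{\Omega_0}\mu_\kappa^{-1}\to0 .
$$

By the Sobolev and Hölder inequalities, $r\to0$ in $L^2(0,t;L^2)$. By (3), its traces then tend to $0$ in $L^2(0,t;L^2(\Gamma_k))$. Now (5) and variation of constants give $m(t)\to e^{tG}Pf$. Testing with $s\,r(s)$ gives

$$
t\|r(t)\|_2^2\le\int_0^t\big(\|r\|_2^2+2s\,|q(u,r)|\big)\,ds\to0 .
$$

## References

- **[BE]** C. J. K. Batty, A. F. M. ter Elst, *On series of sectorial forms*, arXiv:1306.4477.
- **[B]** A. Bobrowski, *From diffusions on graphs to Markov chains via asymptotic state lumping*, Ann. Henri Poincaré 13 (2012), 1501–1510.
- **[BKK]** A. Bobrowski, B. Kazmierczak, M. Kunze, *An averaging principle for fast diffusions in domains separated by semi-permeable membranes*, Math. Models Methods Appl. Sci. 27 (2017); arXiv:1603.00494.
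- **[BM]** A. Bobrowski, K. Morawska, *From a PDE model to an ODE model of dynamics of synaptic depression*, Discrete Contin. Dyn. Syst. Ser. B 17 (2012), 2313–2327.
- **[CHS]** E. Conway, D. Hoff, J. Smoller, *Large time behavior of solutions of systems of nonlinear reaction-diffusion equations*, SIAM J. Appl. Math. 35 (1978), 1–16.
- **[D]** D. Daners, *Heat kernel estimates for operators with boundary conditions*, Math. Nachr. 217 (2000), 13–41.
- **[GM]** J. Glück, J. Mui, *Non-positivity of the heat equation with non-local Robin boundary conditions*, arXiv:2404.15114.
- **[G]** A. Gregosiewicz, *Asymptotic behaviour of fast diffusions on graphs*, arXiv:1901.02072.
- **[HR]** J. K. Hale, C. Rocha, *Varying boundary conditions with large diffusivity*, J. Math. Pures Appl. 66 (1987), 139–158.
- **[M]** J. Moser, *A Harnack inequality for parabolic differential equations*, Comm. Pure Appl. Math. 17 (1964), 101–134.
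- **[O1]** E. M. Ouhabaz, *Second order elliptic operators with essential spectrum $[0,\infty)$ on $L^p$*, Comm. Partial Differential Equations 20 (1995), 763–773.
- **[O2]** E. M. Ouhabaz, *Analysis of Heat Equations on Domains*, Princeton University Press, 2005.
- **[Sc]** C. Schwerdt, *Ultracontractivity of heat semigroups with non-local Robin boundary conditions via two-sided bounds for a positive eigenfunction*, arXiv:2608.30763.
- **[Si]** B. Simon, *A canonical decomposition for quadratic forms with applications to monotone convergence theorems*, J. Funct. Anal. 28 (1978), 377–385.
- **[VV]** H. Vogt, J. Voigt, *Increasing sequences of sectorial forms*, arXiv:1812.03774.
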